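\documentclass[11pt,reqno]{amsart}

\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\DIVE}{\mathsf{div}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Lm}{\mathscr L}
\newcommand{\sM}{\mathsf M}
\newcommand{\Adm}{\mathsf{Adm}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

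\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[A sharp criterion for homogenisation of flow problems]{A sharp criterion for the stochastic homogenisation of nonlinear minimum-cost flow problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the stationary random graphs in $\R^d$ on which nonconvex, multi-species minimum-cost flow problems homogenise. For Lipschitz edge costs of linear growth, $\Gamma$-convergence to a continuum problem holds if and only if the graph distance from one vertex grows at most linearly. No bound on holes, edge lengths or degrees is required, and no moment or mixing condition on the graph. This removes the uniform geometric hypotheses from a theorem of Gladbach, Maas and Portinale, and settles the case of Poisson point processes, which they left open. We also treat interacting energies and degenerate weights. For independent weights on $\Z^d$, the minimal costs have a nondegenerate limit exactly under the hypotheses of the Cox--Durrett--Kesten shape theorem.
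\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We determine on which stationary random graphs nonlinear minimum-cost flow problems have a continuum limit.

\subsection*{Flow problems on graphs}
Consider an undirected graph $(\cX,\cE)$ whose vertices are points of $\R^d$, and let $V=\R^n$, where $n$ is the number of species. A \emph{flow} assigns to each oriented edge $(x,y)$ a vector $J(x,y)=-J(y,x)\in V$. Its divergence is $\DIVE J(x):=\sum_{y\sim x}J(x,y)$. Given edge costs $f_e$ and sources $m:\cX\to V$ of total mass zero, the task is to
\begin{equation}\label{eq:problem}
\text{minimise}\quad \sum_{e\in\cE}f_e\bigl(J(e)\bigr)\qquad\text{subject to}\quad \DIVE J=m .
\end{equation}
Every edge is counted once, and reversing its orientation replaces $f_e(v)$ by $f_e(-v)$. In this introduction we suppose that
\begin{equation}\label{eq:costs-intro}
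f_e(0)=0,\qquad f_e(v)\ge c\,|e|\,|v|,\qquad \Lip(f_e)\le C|e| ,
\end{equation}
where $|e|$ is the Euclidean length of $e$. The costs need not be convex.

\subsection*{Flow problems in the continuum}
For a Lipschitz function $f:V\otimes\R^d\to[0,\infty)$ put $f^\infty(j):=\limsup_{t\to\infty}f(tj)/t$. The cost of a finite $V\otimes\R^d$-valued measure $\nu=\nu^a\Lm^d+\nu^s$ on the closure of an open set $U$ is
\begin{equation}\label{eq:limit}
\bF(\nu):=\int_U f(\nu^a)\,dx+\int_{\overline U}f^\infty\Bigl(\frac{d\nu}{d|\nu|}\Bigr)\,d|\nu^s| .
\end{equation}
We set $\bF(\nu|\mu):=\bF(\nu)$ if $\dive\nu=\mu$ in $\mathcal D'(\R^d;V)$, and $\bF(\nu|\mu):=\infty$ otherwise. For the moment $U=\R^d$.

\subsection*{Random setup}
Let the graph and the costs be random and stationary under $\Z^d$, with $\cX$ nonempty and locally finite. The rescaled graph $(\cX_\eps,\cE_\eps):=(\eps\cX,\eps\cE)$ carries the costs $f^\eps_{\eps e}(v):=\eps^df_e(\eps^{1-d}v)$. A flow $J$ on it defines a measure $\iota J$ concentrated on the edges, and so \eqref{eq:problem} gives rise to a functional $F_\eps(\cdot|m)$ on measures; see Section~\ref{sec:setup}.

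Gladbach, Maas and Portinale \cite[Theorems 1.2 and 2.8]{GMP24} proved that these functionals $\Gamma$-converge if there are constants $R_1,R_2,R_3$ such that
\begin{itemize}
\item[(G1)] every ball of radius $R_1$ contains a vertex;
\item[(G2)] any two vertices $x,y$ are joined by a path of length at most $R_2(1+|x-y|)$;
\item[(G3)] no edge is longer than $R_3$.
\end{itemize}
These conditions exclude percolation clusters, as well as every graph built on a Poisson point process. The latter case is singled out as open in \cite{GMP24}.

Let $T(x,y)$ be the infimum of the lengths of the paths from $x$ to $y$. We replace all three conditions by the following one:
\begin{equation}\tag{G}\label{G}
\sup_{y\in\cX}\frac{T(x,y)}{1+|x-y|}<\infty\qquad\text{for some vertex }x .
\end{equation}
By the triangle inequality the supremum is then finite for every $x$. It need not be bounded in $x$, and nothing is assumed about its integrability.

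\subsection*{Main result: a necessary and sufficient condition}

\begin{theorem}[Main result, special case]\label{thm:intro}
For a stationary random graph with stationary costs satisfying \eqref{eq:costs-intro}, the following are equivalent.
\begin{enumerate}
\item[(a)] Condition \eqref{G} holds almost surely.
\item[(b)] Almost surely there is a Lipschitz function $f=f_{\hom}$ with $f_{\hom}(0)=0$ such that
\[
F_\eps(\cdot|m_\eps)\overset{\Gamma}{\longrightarrow}\bF(\cdot|\mu)
\]
in the vague and narrow topologies, whenever the sources $m_\eps$ have total mass zero, are supported in a common bounded set, and converge narrowly to $\mu$.
\end{enumerate}
In this case the minimal costs converge. The density $f_{\hom}$ is $\dive$-quasiconvex and of linear growth, and it is deterministic if the environment is ergodic.
\end{theorem}

Condition \eqref{G} holds for the Poisson--Delaunay graph in every dimension, and for the infinite clusters of supercritical Bernoulli and continuum percolation. The general statements go further in three respects.

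First, Theorem~\ref{thm:main} allows arbitrary Lipschitz constants $w_e\in[|e|,\infty]$, provided that $T$ is computed with the weights $w_e$. It also covers the interacting energies of \cite{GMP24}, if the edges meeting the ball $B_R$ have length $o(R)$.

Second, Theorem~\ref{thm:degenerate} treats weights that may be arbitrarily small or zero. The minimal costs then have a nondegenerate limit if and only if $T(x,y)$ is of exact order $|y|$. Thus the linear one-species problem, which is first passage percolation, decides whether all nonlinear multi-species problems with comparable costs homogenise.

Third, we show by examples that the restriction on edge lengths cannot be dropped for interacting energies, and that locally Lipschitz costs of linear growth need not homogenise.

\subsection*{The effective energy density}
The cell problem of \cite{GMP24} takes its boundary values from a discrete version of a constant vector field, whose construction uses (G1) and (G2). We impose no boundary values. Instead we select a stationary set $\cY$ of well-connected vertices, called \emph{anchors}, and show that
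\[
f_{\hom}(j)=\lim_{\eps\to0}\ \inf_J\Bigl\{\sum_{e}f_e^\eps\bigl(J(e)\bigr)+\Lambda\bigl\|\DIVE J-\dive(j\one_Q)\bigr\|_{\KR}\Bigr\}.
\]
Here $Q$ is the unit cube, $J$ ranges over the flows in $Q$ whose divergence vanishes off $\eps\cY$, the norm is that of Kantorovich and Rubinstein, and $\Lambda$ is a large but fixed constant. The zero flow is a competitor, so the infimum is at most $\Lambda|j|$ however bad the graph is. This is why no moment condition appears.

\subsection*{Related work}
The closest work is \cite{GMP24}. From it we take the framework, the construction of correctors from scalar transport plans, and the use of thin boxes adapted to $\ker j$ in the blow-up at singular points. Periodic graphs are treated in \cite{GKMP23,PoQ24}, and dynamical transport on random graphs satisfying (G1)--(G3) in \cite{GlK24}.

For energies of gradients, Braides and Caroccia \cite{BrC23} homogenise the Dirichlet energy on planar Poisson clouds, and Ruf and Zeppieri \cite{RuZ23} treat degenerate integral functionals of linear growth. The blow-up method and $\dive$-quasiconvexity are taken from \cite{FoM92,FoM99}, and comparing the energy with a cell problem on every box is in the spirit of \cite{BFM98}. Cell problems in which a differential constraint is relaxed in a negative norm also occur in \cite{DFF25}.

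Shape theorems for $T$ are known in many models \cite{CoD81,Kes86,Boi90,HNGS15,CLHJV21}. Our anchors are a version of the ``good vertices'' in the proof of the shape theorem given in \cite[Section 2.3]{ADH17}, which builds on \cite{Boi90}. Other flow problems on lattices with independent disorder are studied in \cite{Ald07,CeT14}.

\subsection*{Structure of the paper}
Section~\ref{sec:setup} states the results, Section~\ref{sec:examples} gives examples and counterexamples, and Section~\ref{sec:sketch} outlines the proof. Sections~\ref{sec:anchors}--\ref{sec:blowup} develop the tools: anchors, the cell formula, correctors and a blow-up estimate. The upper and lower bounds occupy Sections~\ref{sec:ub} and~\ref{sec:lb}. Necessity and degenerate weights are treated in Section~\ref{sec:nec}. The appendix lists the facts about $\|\cdot\|_{\KR}$ that we use.

\section{General setup and main results}\label{sec:setup}

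We write $|A|$ for the Lebesgue measure of $A$, $B_R$ for the open ball of radius $R$ about $0$, and $B(A,r):=A\cup\{\dist(\cdot,A)<r\}$. A \emph{box} is a bounded open rectangular parallelepiped of any orientation. A \emph{Jordan set} is a bounded Borel set with $|\partial A|=0$. Integrable functions are identified with measures. The spaces $V=\R^n$ and $V\otimes\R^d=\R^{n\times d}$ carry Euclidean norms. The parameter $\eps$ runs through an arbitrary null sequence, and exceptional events do not depend on this sequence.

\subsection{Assumptions}
We fix the following objects.
\begin{itemize}
\item A complete probability space with a measure-preserving action of $\Z^d$, and its $\sigma$-algebra $\cI$ of invariant events. A random object is \emph{stationary} if shifting the environment by $z\in\Z^d$ translates the object by $z$. It is \emph{invariant} if it is $\cI$-measurable. We suppress the environment from the notation.

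\item A stationary random graph $(\cX,\cE)$ in $\R^d$, with $\cX\neq\emptyset$ and finitely many vertices in each bounded set. Degrees may be infinite. Several vertices may occupy the same point; formally, they carry labels in $\R^d$ that translations do not affect. This is needed only in Section~\ref{sec:nec}. We identify an edge $e=\{x,y\}$ with the segment $[x,y]$ and write $\lambda_e$ for the uniform probability measure on it.

\item Stationary weights $w_e\in[|e|,\infty]$. From now on $T(x,y)$, in particular in \eqref{G}, is the infimum of the \emph{weight} $\sum_{e\in P}w_e$ over all paths $P$ from $x$ to $y$.
\end{itemize}

A \emph{flow} is an antisymmetric $V$-valued function $J$ on oriented edges with $\sum_{y\sim x}|J(x,y)|<\infty$ for every $x$. With the convention $\infty\cdot0=0$, put
\[
\sM(J,A):=\sum_e|e|\,|J(e)|\,\lambda_e(A),\qquad \sM_w(J,A):=\sum_e w_e|J(e)|\,\lambda_e(A),
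\]
and omit $A$ if $A=\R^d$. If $\sM(J)<\infty$, we define
\[
\iota J:=\sum_{e=\{x,y\}}J(x,y)\otimes(y-x)\,\lambda_e .
\]
Then $|\iota J|\le\sM(J,\cdot)$, and summation by parts gives $\dive\iota J=\DIVE J$. Here a function $m$ on the vertices is regarded as the measure $\sum_x m(x)\delta_x$. We write $\|m\|_1:=\sum_x|m(x)|$.

The energy is a stationary functional $F(J,A)\in[0,\infty]$ of flows and Borel sets, jointly measurable in the environment and in $J$. We assume that for some invariant $c\in(0,1]$ and $R_0\ge0$, almost surely:
\begin{itemize}
\item[(F1)] $F(J',A)\le F(J,A)+\sM_w\bigl(J'-J,B(A,R_0)\bigr)$.
\item[(F2)] $F(J,A)\ge c\,\sM(J,A)$, and $a:=\E\bigl[F(0,[0,1)^d)\,\big|\,\cI\bigr]<\infty$.
\item[(F3)] $F(J,\cdot)$ is a measure.
\item[(F4)] One of the following holds.
\begin{itemize}
\item[(a)] (\emph{Edge-based energy.}) $R_0=0$ and $F(J,\cdot)=\sum_e f_e(J(e))\lambda_e$ for stationary costs $f_e:V\to[0,\infty]$.
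\item[(b)] (\emph{Interacting energy.}) $F(J,A)\ge c\,\sM_w(J,A)$, and $\sup\{|e|:e\cap B_R\ne\emptyset\}=o(R)$ as $R\to\infty$.
\end{itemize}
\end{itemize}
In case (a), condition (F1) holds if each $f_e$ is $w_e$-Lipschitz. Edges with $w_e=\infty$ may carry discontinuous costs or capacity constraints.

\subsection{Localisation and rescaling}
On $(\cX_\eps,\cE_\eps)$ we use the weights $w_{\eps e}:=\eps w_e$ and the energy
\[
F_\eps(J,A):=\eps^dF\bigl(\eps^{1-d}J(\eps\,\cdot),A/\eps\bigr).
\]
It satisfies (F1) with $\eps R_0$ in place of $R_0$, and the lower bounds in (F2) and (F4) with the same $c$.

A flow $J$ on $\cE_\eps$ is \emph{confined to} $A$ if $B(e,\eps R_0)\subset A$ whenever $J(e)\ne0$. By (F1), adding such a flow does not change the energy outside $A$. Hence, if finitely many flows $J_i$ are confined to disjoint Borel sets $A_i\subset A$, then
\begin{equation}\label{eq:additive}
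F_\eps\Bigl(\sum_iJ_i,A\Bigr)=\sum_iF_\eps(J_i,A_i)+F_\eps\Bigl(0,A\setminus\bigcup_iA_i\Bigr).
\end{equation}

A \emph{domain} $U$ is a bounded connected open set with Lipschitz boundary. If $F(0,\cdot)=0$, we also allow $U=\R^d$. For a finite measure $\nu$ on $\overline U$ we set
\[
F_\eps(\nu|m):=\inf\bigl\{F_\eps(J,\overline U):\ J\text{ confined to }\overline U,\ \iota J=\nu,\ \DIVE J=m\bigr\}.
\]

\begin{defi}\label{def:data}
Sources $m_\eps:\cX_\eps\to V$ of total mass zero \emph{converge admissibly} to a finite measure $\mu$ if
\[
\sup_\eps\sum_x(1+|x|)\,|m_\eps(x)|<\infty\qquad\text{and}\qquad\|m_\eps-\mu\|_{\KR}\to0 .
\]
\end{defi}

For sources supported in a common bounded set this is just narrow convergence, by the uniform boundedness principle and the Arzel\`a--Ascoli theorem.

\subsection{Statement of the main results}
Recall that $f$ is \emph{$\dive$-quasiconvex} if $f(j)|Q|\le\int_Qf(j+h)$ for all $j$, all cubes $Q$ and all divergence-free $h\in C_c^\infty(Q;V\otimes\R^d)$.

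\begin{theorem}[Main result]\label{thm:main}
Assume \emph{(F1)--(F4)}.
\begin{enumerate}
\item[(i)] Suppose that \eqref{G} holds almost surely. Then there is an invariant random function $f=f_{\hom}$, which is Lipschitz, $\dive$-quasiconvex and satisfies $f(j)\ge c|j|$, such that almost surely the following holds. For every domain $U$ there are positive numbers $r_\eps\to0$ such that
\[
F_\eps(\cdot|m_\eps)\overset{\Gamma}{\longrightarrow}\bF(\cdot|\mu)
\]
sequentially in the vague and narrow topologies, whenever $m_\eps\to\mu$ admissibly and $\dist(\supp m_\eps,U^c)\ge r_\eps$. The last condition is void if $U=\R^d$.
\item[(ii)] Suppose that $F\ge c\,\sM_w$. In every environment in which \eqref{G} fails, there are a sequence $\eps\to0$ and sources $m_\eps$, converging admissibly to $0$ and with supports shrinking to the origin, such that $\inf F_\eps(\cdot|m_\eps)\to\infty$ for every domain $U\ni0$.
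\end{enumerate}
\end{theorem}

Flows of bounded energy are vaguely precompact by (F2). The fundamental theorem of $\Gamma$-convergence therefore gives the following.

\begin{cor}[Minima and minimisers]\label{cor:min}
In the situation of Theorem~\ref{thm:main}(i), we have $\inf F_\eps(\cdot|m_\eps)\to\min\bF(\cdot|\mu)$. Every vague limit point of a sequence of asymptotic minimisers minimises $\bF(\cdot|\mu)$.
\end{cor}

Theorem~\ref{thm:intro} is the case $w_e=\max\{1,C\}|e|$ of these two statements.

\begin{rem}[Comparison with \cite{GMP24}]\label{rem:compare}
The energies of \cite{GMP24} satisfy (F1)--(F3) with $w_e=C|e|$. Condition (G3) then gives (F4b), and (G2) gives \eqref{G}. Under (G1) and (G2) one can take $r_\eps=O(\eps)$ and omit the factor $1+|x|$ in Definition~\ref{def:data}; see Remark~\ref{rem:uniform}. The remaining bound on $\|m_\eps\|_1$ is also used in \cite[Sections 9 and 10]{GMP24}.

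A convention at $\partial U$ is needed even on $\Z^2$. For $U=\{x_1/2<x_2<2x_1,\ x_1+x_2<1\}$, no edge in $\overline U$ contains the vertex $0$, so this vertex cannot be a source. Confinement ensures that the whole cost of a flow is recorded in $\overline U$. Finally, local finiteness of $\cX$ is only a convenience. If $\cX$ is merely countable and measurably enumerated, the proof of Theorem~\ref{thm:main} applies to finitely supported flows and sources.
\end{rem}

Without the lower bound in (F2), flows of bounded energy need not be precompact, because circulations around short cycles may be almost free. The minimal costs can still be described completely.

\begin{theorem}[Degenerate weights]\label{thm:degenerate}
Let $\tau_e\in[0,\infty)$ be stationary weights with graph distance $T_\tau$. Let $F$ be the edge-based energy of stationary costs satisfying
\[
f_e(0)=0,\qquad f_e(v)\ge c\,\tau_e|v|,\qquad\Lip(f_e)\le\tau_e ,
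\]
and let $U=\R^d$. The following are equivalent.
\begin{enumerate}
\item[(a)] Almost surely the graph is connected and, for some vertex $x$,
\[
0<\liminf_{|y|\to\infty}\frac{T_\tau(x,y)}{|y|}\le\limsup_{|y|\to\infty}\frac{T_\tau(x,y)}{|y|}<\infty .
\]
\item[(b)] Almost surely there is a Lipschitz function $f$ with $f(0)=0$ and $\inf_{j\ne0}f(j)/|j|>0$ such that, whenever $m_\eps\to\mu$ admissibly,
\[
\inf\bigl\{F_\eps(J,\R^d):\DIVE J=m_\eps\bigr\}\to\inf\bF(\cdot|\mu).
\]
\end{enumerate}
In this case $f$ can be chosen invariant and $\dive$-quasiconvex.
\end{theorem}

\section{Examples}\label{sec:examples}

\begin{example}[The Poisson--Delaunay graph]
Let $\cX$ be a stationary point process, join two points if their closed Voronoi cells meet, and let $w_e=C|e|$.

Any two vertices in a closed ball are joined by a path inside that ball. Indeed, a Voronoi cell is the intersection of the half-spaces determined by the neighbours of its nucleus. So a vertex that is not nearest to the centre has a neighbour that is strictly nearer, while the nearest vertices are mutually adjacent.

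For $z\in\Z^d$ let $x_z$ be a vertex nearest to $z$, and put
\[
\varrho_z:=\dist(z,\cX)+2\sqrt d,\qquad D_z:=2C\varrho_z\,\#\{x\in\cX:|x-z|\le\varrho_z\}.
\]
Then $T(x_z,x_{z+e_i})\le D_z$, and $T(x_z,y)\le D_z$ for all vertices $y\in z+[0,1)^d$. Suppose that $\E D_0^p<\infty$ for some $p>d$. Morrey's inequality for the multilinear interpolation of $z\mapsto T(x_0,x_z)$, followed by the ergodic theorem, gives
\[
\max_{|z|_\infty\le R}\bigl(T(x_0,x_z)+D_z\bigr)\le C'R^{1-d/p}\Bigl(\sum_{|z|_\infty\le R}D_z^p\Bigr)^{1/p}=O(R).
\]
This is \eqref{G}. For a Poisson process $D_0$ has moments of all orders: the tail of $\varrho_0$ decays at least exponentially, and given $\varrho_0$ the number of points in the ball is one plus a Poisson variable of mean $O(\varrho_0^d)$.

The length condition in (F4b) holds as well. Every edge is a chord of a ball with some centre $q$ and radius $s=\dist(q,\cX)$. If the edge meets $B_R$, then $|q|\le R+s$, and Lemma~\ref{lem:gaps} below yields $s=o(R)$. Thus Theorem~\ref{thm:main} applies to the Poisson--Delaunay graph in every dimension, for both kinds of energies.
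\end{example}

\begin{example}[Percolation clusters]
For supercritical bond percolation on $\Z^d$, $d\ge2$, there is $\varrho<\infty$ such that $\P(\varrho|y|<T(0,y)<\infty)$ decays exponentially in $|y|$ \cite[Theorem 1.1]{AnP96}. By the Borel--Cantelli lemma, the infinite cluster satisfies \eqref{G}. On the infinite component of a supercritical Poisson random geometric graph, the number of steps needed to reach $y$ is almost surely asymptotic to a multiple of $|y|$ \cite[Theorem 1.1]{CLHJV21}. So \eqref{G} holds there too. Both graphs have edges of bounded length.
\end{example}

\begin{example}[Independent weights]
Let $\tau_e$ be independent and identically distributed on the edges of $\Z^d$, $d\ge2$. By the shape theorem and its converse \cite{CoD81,Kes86} (see \cite[Section 2.3]{ADH17}), condition (a) of Theorem~\ref{thm:degenerate} holds if and only if
\[
\E\min\{\tau_1,\dots,\tau_{2d}\}^d<\infty\qquad\text{and}\qquad\P(\tau_e=0)<p_c(d).
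\]
Here the $\tau_i$ are independent copies of $\tau_e$, and $p_c(d)$ is the bond percolation threshold. These conditions are therefore necessary and sufficient for (b), for any number of species and any costs as in that theorem.
\end{example}

\begin{example}[Long edges that interact]
The length condition in (F4b) cannot be dropped. Let $d\ge2$ and $V=\R$. Add to the lattice $\Z^d$ all the \emph{long} edges $\{z,z+2ke_1\}$, $k\in\N$. Given a flow $J$, split each long edge into an upstream and a downstream half. For $p\in\R^d$ let $u(p)$ be the sum of $|J(e)|$ over the long edges whose upstream half contains $p$. Let $b^\pm(p)$ be the same sum over the long edges that are traversed in direction $\pm e_1$ and whose downstream half contains $p$. With $J'$ the restriction of $J$ to the lattice edges, define
\[
F(J,A):=\sM(J',A)+\int_A\Bigl(\tfrac12u+\tfrac14(b^++b^-)+\tfrac54|b^+-b^-|\Bigr)\,d\Hm^1 ,
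\]
where the integrand is $\infty$ if $b^++b^-=\infty$. With $w_e=2|e|$, conditions (F1)--(F3), (G1) and (G2) hold, and $F\ge\frac18\sM_w$.

Put $M^\pm:=\int b^\pm\,d\Hm^1$, so that $\int u\,d\Hm^1=M^++M^-$. The integral over $\R^d$ is at least $\frac34(M^++M^-)+\frac54|M^+-M^-|\ge2|M^+-M^-|$. Hence $F_\eps(J,\R^d)\ge|\iota J(\R^d)|$, and the sources $\pm(\delta_0-\delta_{e_1})$ cost at least $1$ when $1/\eps\in\N$. A limit density would thus satisfy $f^\infty(\pm e_1)\ge1$.

Now send one unit along the edge from $0$ to $2e_1$, and one unit along the edge from $3e_1$ to $e_1$. This flow has energy $3/2$, and its embedding is $\nu=e_1(\one_{[0,e_1]}-\one_{[2e_1,3e_1]})\Hm^1$. Since $\bF(\nu)\ge2$, the conclusion of Theorem~\ref{thm:main}(i) fails.
\end{example}

\begin{example}[Locally Lipschitz costs]
Let $d\ge2$ and $V=\R$. Bisect each edge of $\Z^d$, and give its two halves the costs $\frac12|v|(2\pm\cos(\pi v^2))$, one sign each. Let $\eps=1/k$. If no source lies at a midpoint, the cosines cancel. So the minimal cost for $m=\delta_0-\delta_{e_1}$ is $2$.

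Put $N:=k^{2d-2}$. On each half-edge of $[0,e_1]$ choose the flux $1$ or $\sqrt{1+1/N}$, whichever makes the term $\pm\cos$ in the rescaled cost equal to $-1$. The energy of this flow tends to $1$, and its divergence $m_\eps$ satisfies $\|m_\eps-m\|_1\le(2k+1)/(2N)\to0$. Thus the minimal costs have no limit that depends on $\mu$ alone.
\end{example}

\section{Outline of the proof}\label{sec:sketch}

By \eqref{G}, some vertex is joined to all others by paths of linear weight. By stationarity, such vertices have positive density. They provide the anchors: any bounded amount of mass can be moved to the anchors at vanishing cost, and transport between anchors costs at most a multiple of the Euclidean distance.

\subsection*{Upper bound}
Since $\Lambda$ exceeds the price of transport between anchors, the penalty in the cell problem tends to zero along almost optimal flows. We approximate $\nu$ by a step function, add the almost optimal flows of its cubes, and repair the divergence through the anchors.

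\subsection*{Lower bound}
We restrict a given flow to a slightly shrunken box and move the resulting divergence to the anchors. This gives a competitor for the cell problem, and hence an inequality between the limit measures on every box. The blow-up is then carried out in the continuum only.

Edges of macroscopic length escape this argument. For edge-based energies we show that they are never cheaper than the limit predicts. The reason is that a bundle of such edges can be added to almost optimal flows on much smaller cubes, which use different edges. Its cost therefore bounds an increment of $f_{\hom}$ at \emph{every} base point.

\medskip
In Sections~\ref{sec:anchors}--\ref{sec:lb} we assume (F1)--(F4) and \eqref{G}. We use the additive ergodic theorem in the following form. If $b$ is a stationary random measure with $\theta:=\E[b([0,1)^d)|\cI]<\infty$, then almost surely $\eps^db(A/\eps)\to\theta|A|$ for all Jordan sets $A$. In particular,
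\begin{equation}\label{eq:zero}
F_\eps(0,A)\to a|A|\qquad\text{for all Jordan sets }A.
\end{equation}
In case (F4a) we also apply it to $\sum_{|e|\ge k}f_e(0)\lambda_e$, whose conditional intensity decreases to $0$ as $k\to\infty$. This gives, almost surely,
\begin{equation}\label{eq:zero-long}
\sum_{e\in\cE_\eps,\ |e|\ge\delta}f_e^\eps(0)\,\lambda_e(B_R)\to0\qquad\text{for all }\delta,R>0 .
\end{equation}

\section{Existence of anchors}\label{sec:anchors}

\begin{lemma}\label{lem:gaps}
Let $\cY$ be a stationary, locally finite random set. Almost surely on the event $\{\cY\ne\emptyset\}$, we have $\dist(p,\cY)=o(|p|)$ as $|p|\to\infty$.
\end{lemma}

\begin{proof}
Let $b$ be the counting measure of those $z\in\Z^d$ for which $\cY$ meets $z+[0,1)^d$, and let $\theta$ be its conditional intensity. On the invariant event $\{\theta=0\}$ we have $b=0$, that is $\cY=\emptyset$, almost surely. On $\{\theta>0\}$ the ergodic theorem shows that each open cube meets $\eps\cY$ for all small $\eps$. Cover the unit sphere by finitely many cubes of diameter $\delta$ and take $\eps=1/|p|$. Then $\dist(p,\cY)\le\delta|p|$ for large $|p|$.
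\end{proof}

\begin{prop}[Anchors]\label{prop:anchors}
There are a stationary set $\cY\subset\cX$, whose points have mutual distances at least $1/2$, and an invariant $L\ge1$ such that almost surely:
\begin{enumerate}
\item[(i)] $T(y,x)<L(1+|x-y|)$ for all $y\in\cY$ and $x\in\cX$;
\item[(ii)] $T(y,y')<L|y-y'|$ for all distinct $y,y'\in\cY$;
\item[(iii)] $\dist(p,\cY)=o(|p|)$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a vertex $y$ \emph{$k$-good} if $T(y,x)\le k(1+|x-y|)$ for all $x\in\cX$. Let $k\ge1$ be the least integer for which a $k$-good vertex exists. It is invariant, and finite by \eqref{G}.

Partition $\R^d$ into the cubes $z+[0,\frac12)^d$, $z\in\frac12\Z^d$. In each cube that contains $k$-good vertices, choose the lexicographically first one as a candidate. The cubes fall into $2^d$ classes modulo $\Z^d$, and candidates of one class are more than $1/2$ apart. Go through the classes in a fixed order, and keep a candidate unless it is at distance less than $1/2$ from one kept earlier. The resulting set $\cY$ is stationary, nonempty and $1/2$-separated. Properties (i) and (ii) hold with $L:=4k$, and (iii) is Lemma~\ref{lem:gaps}.
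\end{proof}

Put $\cY_\eps:=\eps\cY$, and let $\pi_\eps:\R^d\to\cY_\eps$ be a Borel nearest-point map. By (iii), for every $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{eq:proj}
|p-\pi_\eps(p)|\le\delta|p|+C_\delta\,\eps\qquad\text{for all }p\text{ and }\eps .
\end{equation}
Consequently $\rho_\eps(R):=\eps+\sup_{p\in B_R}|p-\pi_\eps(p)|$ tends to $0$ for every $R$.

\begin{rem}\label{rem:uniform}
The construction works with any larger invariant $k$. Under (G1) and (G2), with $w_e=C|e|$, we may thus assume that all vertices are $k$-good. Then \eqref{eq:proj} holds with $\delta=0$, and $\rho_\eps(R)=O(\eps)$. This justifies the claims in Remark~\ref{rem:compare}, since the first moment of $m_\eps$ enters the proof of Theorem~\ref{thm:main} only through \eqref{eq:proj}.
\end{rem}

\section{The penalised cell formula and the homogenised density}\label{sec:cell}

Fix $\Lambda:=7nL$.

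\begin{defi}
For a bounded open set $A$, let $\Adm_\eps(A)$ be the set of flows on $\cE_\eps$ that are confined to $A$ and whose divergence vanishes at all vertices outside $\cY_\eps$. For $j\in V\otimes\R^d$ put
\[
\phi_\eps(j,A):=\inf_{J\in\Adm_\eps(A)}\Bigl\{F_\eps(J,A)+\Lambda\bigl\|\DIVE J-\dive(j\one_A)\bigr\|_{\KR}\Bigr\}.
\]
\end{defi}

This is an infimum of a jointly measurable function over a finite-dimensional space. It is therefore measurable, by completeness and the measurable projection theorem. Property (K1) from the appendix and the choice $J=0$ give $\phi_\eps(j,A)=\eps^d\phi_1(j,A/\eps)$ and
\begin{equation}\label{eq:phi-bounds}
\begin{gathered}
c|j||A|\le\phi_\eps(j,A)\le F_\eps(0,A)+\Lambda|j||A|,\\
|\phi_\eps(j,A)-\phi_\eps(j',A)|\le\Lambda|j-j'||A| .
\end{gathered}
\end{equation}
For the first inequality, note that $F_\eps(J,A)\ge c|\iota J(A)|$, while the norm in the penalty is at least $\bigl|\iota J(A)-j|A|\bigr|$.

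Let $A_i\subset A$ be finitely many disjoint open sets, and let $u=\sum_ij_i\one_{A_i}$. A sum of flows $J_i\in\Adm_\eps(A_i)$ belongs to $\Adm_\eps(A)$. So \eqref{eq:additive} and the triangle inequality yield
\begin{equation}\label{eq:glue}
\phi_\eps(j,A)\le\sum_i\phi_\eps(j_i,A_i)+F_\eps\Bigl(0,A\setminus\bigcup_iA_i\Bigr)+\Lambda\|\dive(u-j\one_A)\|_{\KR}.
\end{equation}

We use the subadditive ergodic theorem \cite{AkK81}, \cite[Theorem 4.1]{LiM02} in the following form. Let $S$ be a stationary random function of bounded Borel sets, subadditive on disjoint sets, with $0\le S\le b$ for a stationary random measure $b$ of finite intensity. Then there is an invariant random variable that is the almost sure limit of $S(kI)/|kI|$ as $k\to\infty$ in $\N$, for every $I=\prod_i[p_i,q_i)$ with integers $p_i<q_i$.

\begin{prop}\label{prop:cell}
There is an invariant random function $f=f_{\hom}$ such that, almost surely,
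\[
\phi_\eps(j,A)\to f(j)|A|\qquad\text{for all $j$ and all open Jordan sets $A$.}
\]
It is $\Lambda$-Lipschitz, and $c|j|\le f(j)\le a+\Lambda|j|$.
\end{prop}

\begin{proof}
By \eqref{eq:phi-bounds} it suffices to prove convergence for a fixed rational $j$. Restricting to invariant events, we may assume that $a$ and $\Lambda$ are bounded. Let $b:=F(0,\cdot)+\Lambda|j|\Lm^d$, and put $\psi(A):=b(A)-\phi_1(j,A)\in[0,b(A)]$ for bounded open $A$. Inequality \eqref{eq:glue} with $j_i=j$ shows that
\begin{equation}\label{eq:super}
\psi(A)\ge\sum_i\psi(A_i)\qquad\text{for disjoint open sets }A_i\subset A .
\end{equation}
Thus the subadditive ergodic theorem applies to $S(I):=b(I)-\psi(I^\circ)$. Together with the additive theorem, it provides an invariant $\theta$ such that $\psi(kI)/|kI|\to\theta$ for all axis-parallel boxes $I$ with integer corners.

Let $A$ be any axis-parallel box. Choose axis-parallel boxes $I\Subset A\Subset I'$ with corners in $q^{-1}\Z^d$ for some $q\in\N$, and choose $k\in q\N$ with $|k-1/\eps|\le q$. For small $\eps$ we have $kI\subset A/\eps\subset kI'$. Since $\psi$ is monotone and $|I'\setminus I|$ can be made arbitrarily small, $\eps^d\psi(A/\eps)\to\theta|A|$.

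For an open Jordan set $A$, exhaustion by disjoint cubes and \eqref{eq:super} give $\liminf\eps^d\psi(A/\eps)\ge\theta|A|$. Apply this also to $I\setminus\overline A$, where $I\Supset A$ is an axis-parallel box. Then the inequality $\psi(A/\eps)\le\psi(I/\eps)-\psi((I\setminus\overline A)/\eps)$ gives the matching upper bound. The claim follows with $f(j):=a+\Lambda|j|-\theta$.
\end{proof}

Until the end of Section~\ref{sec:lb} we fix an environment in which the assumptions, \eqref{eq:zero}, \eqref{eq:zero-long} in case (F4a), and Propositions~\ref{prop:anchors} and~\ref{prop:cell} hold. The functional $\bF$ is formed with $f=f_{\hom}$. As $f$ and $f^\infty$ are $\Lambda$-Lipschitz and $f^\infty$ is positively $1$-homogeneous,
\begin{equation}\label{eq:F-lip}
|\bF(\nu)-\bF(\nu')|\le\Lambda|\nu-\nu'|(\R^d).
\end{equation}

\begin{lemma}\label{lem:convex}
The function $f$ is $\dive$-quasiconvex, and $t\mapsto f(j+tB)$ is convex whenever $\ker B\ne\{0\}$. In particular, $f(tB)/t\to f^\infty(B)$ as $t\to\infty$ for such $B$.
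\end{lemma}

\begin{proof}
Let $Q$ be a cube, and let $u$ be constant on each cube of a finite subdivision of $Q$ and zero outside. Passing to the limit in \eqref{eq:glue}, we get
\begin{equation}\label{eq:qc}
f(j)|Q|\le\int_Qf(u)\,dx+\Lambda\bigl\|\dive\bigl((u-j)\one_Q\bigr)\bigr\|_{\KR}.
\end{equation}
By density this holds for all $u\in L^1(Q)$, which proves quasiconvexity.

Next let $j=sj_1+(1-s)j_2$ with $s\in(0,1)$ and $(j_1-j_2)\eta=0$ for a unit vector $\eta$. Let $u_k$ alternate between $j_1$ and $j_2$ on layers orthogonal to $\eta$ of widths $s/k$ and $(1-s)/k$. The fields $u_k-j$ are divergence-free in $\R^d$, uniformly bounded, and converge vaguely to $0$. Hence the measures $\dive((u_k-j)\one_Q)$ have total variation at most $|j_1-j_2|\Hm^{d-1}(\partial Q)$. By (K2) the last term in \eqref{eq:qc} vanishes in the limit, and $f(j)\le sf(j_1)+(1-s)f(j_2)$.
\end{proof}

\section{Correctors through the anchors}\label{sec:correctors}

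For a bounded domain $U$ there is $C_U\ge1$ with the following standard property. Any $p,q\in U$ are joined by a curve of length at most $C_U|p-q|$ whose distance from $U^c$ is at least $C_U^{-1}\dist(\{p,q\},U^c)$. (For nearby points, flatten the boundary by a bi-Lipschitz chart. Join distant points through a fixed connected compact subset of $U$.) If $U$ is convex, we take $C_U=1$. Choose $R$ with $U\subset B_R$ and set
\[
r_\eps=r_\eps(U):=2C_U(4L+R_0+1)\rho_\eps(R).
\]

\begin{prop}[Correctors]\label{prop:corr}
Let $m:\cX_\eps\to V$ satisfy $\|m\|_1<\infty$.
\begin{enumerate}
\item[(a)] There is a flow $K$ with
\[
\DIVE K=m-(\pi_\eps)_\#m,\qquad \sM_w(K)\le L\sum_x\bigl(\eps+|x-\pi_\eps(x)|\bigr)|m(x)| .
\]
If $\supp m\subset B_R$, then $K$ uses only edges lying within distance $L\rho_\eps(R)$ of $\supp m$.
\item[(b)] If $m$ vanishes off $\cY_\eps$ and has total mass zero, there is a flow $K$ with $\DIVE K=m$ and $\sM_w(K)\le nL\|m\|_{\KR}$.
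\item[(c)] If in addition $U$ is a bounded domain and $\dist(\supp m,U^c)\ge r_\eps(U)/2$, there is a flow $K$ confined to $U$ with $\DIVE K=m$ and $\sM_w(K)\le6nLC_U\|m\|_{\KR}$.
\end{enumerate}
\end{prop}

\begin{proof}
For a simple path $P$ from $x$ to $y$, let $J_P$ be the scalar unit flow along $P$. Then $\DIVE J_P=\delta_x-\delta_y$, and $\sM_w(J_P)$ is the weight of $P$. A simple path uses at most two edges at each vertex, so a combination of such flows with summable coefficients is a flow. Since $w_e\ge|e|$, a path of weight $s$ stays within distance $s$ of its starting point.

(a) By Proposition~\ref{prop:anchors}(i), each $x$ is joined to $\pi_\eps(x)$ by a simple path $P_x$ of weight at most $L(\eps+|x-\pi_\eps(x)|)$. Take $K:=\sum_xm(x)J_{P_x}$.

(b) We argue as in \cite[Section 7]{GMP24}. By (K3), for each component $m_i$ there is a coupling $\gamma_i$ of $m_i^+$ and $m_i^-$ with $\sum|y-y'|\gamma_i(y,y')\le\|m\|_{\KR}$. By Proposition~\ref{prop:anchors}(ii), anchors $y,y'$ are joined by a simple path $P_{yy'}$ of weight at most $L|y-y'|$. Let the $i$-th component of $K$ be $\sum\gamma_i(y,y')J_{P_{yy'}}$.

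(c) It suffices to choose different paths in (b). Write $\rho:=\rho_\eps(R)$. Join $y,y'\in\supp m$ by a curve of length $\ell\le C_U|y-y'|$ at distance at least $(4L+R_0+1)\rho$ from $U^c$. If $\ell\le\rho$, keep the path $P_{yy'}$. Otherwise divide the curve into at most $2\ell/\rho$ arcs of length at most $\rho$, and apply $\pi_\eps$ to the division points. Consecutive anchors obtained in this way are at most $3\rho$ apart, so they are joined by paths of weight at most $3L\rho$. Concatenate these paths and erase loops. In both cases the path has weight at most $6L\ell$ and stays within $4L\rho$ of the curve. Its distance from $U^c$ is thus at least $(R_0+1)\rho>\eps R_0$.
\end{proof}

We record a consequence of (a), \eqref{eq:proj} and (K4).

\begin{cor}\label{cor:adm}
Let $A$ be bounded and open. Let $J_\eps$ be flows that use only edges in a fixed compact subset of $A$, with $\sup_\eps\|\DIVE J_\eps\|_1<\infty$. Then there are flows $K_\eps$ with $\sM_w(K_\eps)\to0$ and $\|\DIVE K_\eps\|_{\KR}\to0$ such that $J_\eps-K_\eps\in\Adm_\eps(A)$ for small $\eps$.
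\end{cor}

\section{Blow-up of divergence measures}\label{sec:blowup}

The next statement involves the graph only through $f$. The geometry of its proof is that of \cite[Sections 8 and 10]{GMP24}.

\begin{prop}\label{prop:blowup}
Let $\nu$ be a finite $V\otimes\R^d$-valued measure on $\overline U$ such that $\dive\nu$ is a finite measure, and let $\kappa$ be a positive Radon measure on $\R^d$. Suppose that
\begin{equation}\label{eq:box}
f(j)|A|\le\kappa(A)+\Lambda\|\dive(\one_A\nu-j\one_A)\|_{\KR}
\end{equation}
for all boxes $A$ and all $j$. Then $\bF(\nu)\le\kappa(\overline U)$.
\end{prop}

\begin{proof}
As $\Lm^d$ and $|\nu^s|$ are mutually singular, it suffices to show that
\[
f(\nu^a)\le\frac{d\kappa}{d\Lm^d}\quad\Lm^d\text{-a.e.},\qquad
f^\infty\Bigl(\frac{d\nu}{d|\nu|}\Bigr)\le\frac{d\kappa}{d|\nu|}\quad|\nu^s|\text{-a.e.}
\]
For almost every $x$, the cubes $Q_r$ of side $r$ centred at $x$ satisfy $|\nu-\nu^a(x)\Lm^d|(Q_r)=o(r^d)$. The first inequality follows from \eqref{eq:box} with $A=Q_r$ and $j=\nu^a(x)$, and from (K1). We turn to the second.

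\smallskip
\emph{Step 1 (Choice of the point).}
The theorem of De Philippis and Rindler \cite[Theorem 1.1 and Remark 1.3]{DeR16}, applied to the divergence, states that $d\nu/d|\nu|$ has a nontrivial kernel at $|\nu^s|$-almost every point. Combine this with the differentiation theorems \cite[Theorem 2.22 and Corollary 2.23]{AFP00}. Then $|\nu^s|$-almost every point, which we take as the origin, has the following properties. Put
\[
j:=\frac{d\nu}{d|\nu|}(0),\qquad\theta:=\frac{d\kappa}{d|\nu|}(0),\qquad M(r):=|\nu|(B_r).
\]
Then $|j|=1$, $\ker j\ne\{0\}$, and as $r\to0$,
\begin{gather*}
M(r)/r^d\to\infty,\qquad|\dive\nu|(B_r)=O(M(r)),\\
\bigl|\nu-j|\nu|\bigr|(B_r)+\bigl|\kappa-\theta|\nu|\bigr|(B_r)=o(M(r)).
\end{gather*}
Choose orthonormal coordinates $(x',x'')\in\R^p\times\R^{d-p}$ in which $\ker j=\{x'=0\}$.

\smallskip
\emph{Step 2 (A tangent measure).}
Fix $\ell\ge1$ and put $N:=3\ell\sqrt d$. There are $r_k\to0$ with $M(Nr_k)\le N^dM(r_k)$, since otherwise $M(r)/r^d$ would stay bounded along a geometric null sequence. Define $\nu_k(A):=\nu(r_kA)/M(r_k)$. Along a subsequence, $|\nu_k|\to\tau$ and $\nu_k\to j\tau$ vaguely in $B_N$, where $\tau(\overline{B_1})\ge1$. Moreover $|\dive\nu_k|(B_N)=O(r_k)$. Hence $j\nabla\tau=0$ in $B_N$, which means that the derivatives of $\tau$ with respect to $x'$ vanish.

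Choose $s\in(1,2)$ such that the box
\[
D=D'\times D'':=(-s\ell,s\ell)^p\times(-s,s)^{d-p}\Subset B_N
\]
satisfies $\tau(\partial D)=0$. On $D$ we have $\tau=\Lm^p\otimes\tau''$ for a measure $\tau''$ on $D''$. Put $\bar\tau:=\tau(D)/|D|>0$.

\smallskip
\emph{Step 3 (Comparison with a constant).}
The measure $\sigma:=\tau''-\bar\tau\Lm^{d-p}$ on $D''$ has total mass zero and total variation at most $2\tau''(D'')$. Let $|\nabla\varphi|\le1$. The product $j:\nabla\varphi$ involves only derivatives in $x'$. So the divergence theorem in $D'$, with outer normal $\mathsf n$, gives
\begin{align*}
\Bigl|\int_Dj:\nabla\varphi\;d(\tau-\bar\tau\Lm^d)\Bigr|
&=\Bigl|\int_{\partial D'}\int_{D''}\varphi(x',x'')\cdot j\mathsf n(x')\,d\sigma(x'')\,d\Hm^{p-1}(x')\Bigr|\\
&\le2\diam(D'')\,\tau''(D'')\,\Hm^{p-1}(\partial D')\le\frac{4d^2}{\ell}\,\tau(D).
\end{align*}
For $\chi\in C_c^\infty(D;[0,1])$, property (K2) applies to $\chi\nu_k\to\chi j\tau$. By (K1) and $\tau(\partial D)=0$, replacing $\chi$ by $\one_D$ causes an error of at most $2\int_D(1-\chi)\,d\tau$ in the limit. This can be made arbitrarily small, and so
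\[
\limsup_{k\to\infty}\|\dive(\one_D\nu_k-\bar\tau j\one_D)\|_{\KR}\le\frac{4d^2}{\ell}\,\tau(D).
\]

\smallskip
\emph{Step 4 (Conclusion).}
Put $t_k:=\bar\tau M(r_k)r_k^{-d}$, so that $t_k\to\infty$. Apply \eqref{eq:box} to the box $r_kD$ and the matrix $t_kj$, and divide by $t_k|r_kD|=M(r_k)\tau(D)$. Since $\kappa(r_kD)/M(r_k)\to\theta\tau(D)$, the dilation invariance in (K1) yields
\[
\limsup_{k\to\infty}\frac{f(t_kj)}{t_k}\le\theta+\frac{4d^2\Lambda}{\ell}.
\]
The left-hand side equals $f^\infty(j)$ by Lemma~\ref{lem:convex}. Let $\ell\to\infty$.
\end{proof}

\section{The upper bound}\label{sec:ub}

\subsection{Approximation by step functions}
We write $\|\xi\|_{\BL}$ for the supremum of $\int\varphi:d\xi$ over all $\varphi$ with $|\varphi|\le1$ and $\Lip(\varphi)\le1$.

\begin{lemma}\label{lem:step}
Let $U$ be a domain, let $\nu$ be a finite measure on $\overline U$ whose divergence $\mu$ is a finite measure, and let $\delta\in(0,1)$. There is a function $u=\sum_Qj_Q\one_Q$, where $Q$ runs over finitely many disjoint open cubes $Q\Subset U$ of diameter at most $\delta$, such that
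\[
\|u-\nu\|_{\BL}\le\delta,\qquad\|\dive u-\mu\|_{\KR}\le\delta,\qquad\bF(u)\le\bF(\nu)+\delta,
\]
and $\int_{B_R^c}|u|\le|\nu|(B_{R-1}^c)+\delta$ for all $R>1$. If $U$ is bounded, then also $|U\setminus\bigcup Q|\le\delta$.
\end{lemma}

\begin{proof}
By (K1) and \eqref{eq:F-lip}, the first four requirements are stable under perturbations that are small in total variation. After multiplying $\nu$ by a smooth cutoff, we may thus assume that it has compact support. For the same reason it suffices to find $u\in C_c^\infty(U)$ satisfying them, and then to average $u$ over the cubes of a fine grid. For bounded $U$ we include all grid cubes $Q\Subset U$.

By the cone property of $U$, there are finitely many nonnegative $\chi_i\in C_c^\infty(\R^d)$ with $\sum_i\chi_i=1$ on $\supp\nu$, and probability densities $\eta_i\in C_c^\infty(B_1)$, such that $(\overline U\cap\supp\chi_i)+s\supp\eta_i\subset U$ for small $s>0$. For measures $\xi$ on $\supp\nu$ put
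\[
S_s\xi:=\sum_i(\chi_i\xi)*\bigl(s^{-d}\eta_i(\cdot/s)\bigr)\in C_c^\infty(U).
\]
The operator $S_s$ preserves positivity and total mass, does not increase total variation, and moves mass by at most $s$. Each $\dive(\chi_i\nu)$ is a finite measure, so $\|S_s\nu-\nu\|_{\BL}+\|\dive S_s\nu-\mu\|_{\KR}=O(s)$. The bound outside $B_R$ holds for $s<1$.

It remains to show that $\limsup_{s\to0}\bF(S_s\xi)\le\bF(\xi)$. By \eqref{eq:F-lip} it is enough to do so for a class of $\xi$ that is dense in total variation. We take $\xi=g\Lm^d+\sum_lj_l\sigma_l$, a finite sum in which $\sigma_l\ge0$, the sets $\supp\sigma_l$ are Lebesgue null, and all terms have disjoint compact supports. Their images under $S_s$ have disjoint supports for small $s$, and $S_sg\to g$ in $L^1$. For every $\alpha>0$ there is $C_\alpha$ with $f(tj_l)\le(f^\infty(j_l)+\alpha)t+C_\alpha$ for all $t\ge0$. Therefore
\[
\bF(S_s\xi)\le\int_Uf(S_sg)\,dx+\sum_l\Bigl((f^\infty(j_l)+\alpha)\sigma_l(\R^d)+C_\alpha|B(\supp\sigma_l,s)|\Bigr).
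\]
Let $s\to0$ and then $\alpha\to0$.
\end{proof}

\subsection{The penalty vanishes}

\begin{lemma}\label{lem:penalty}
For every open cube $Q$ and every $j$ there are $J_\eps\in\Adm_\eps(Q)$ with
\[
F_\eps(J_\eps,Q)\to f(j)|Q|,\qquad p_\eps:=\|\DIVE J_\eps-\dive(j\one_Q)\|_{\KR}\to0 .
\]
\end{lemma}

\begin{proof}
Choose $J_\eps\in\Adm_\eps(Q)$ with $F_\eps(J_\eps,Q)+\Lambda p_\eps\to f(j)|Q|$, and let $Q'\Supset Q$ be an open cube. The distribution $\sigma:=\dive(j\one_Q)$ is a finite measure on $\partial Q$ of total mass zero. By (K4), $\sigma_\eps:=(\pi_\eps)_\#\sigma$ satisfies $\|\sigma_\eps-\sigma\|_{\KR}\to0$. For small $\eps$, Proposition~\ref{prop:corr}(c) gives a flow $K_\eps$ confined to $Q'$ with
\[
\DIVE K_\eps=\sigma_\eps-\DIVE J_\eps,\qquad\sM_w(K_\eps)\le6nLp_\eps+o(1).
\]
Using $J_\eps+K_\eps\in\Adm_\eps(Q')$ as a competitor, we find
\[
\phi_\eps(j,Q')\le F_\eps(J_\eps,Q)+6nLp_\eps+(a+\Lambda|j|)|Q'\setminus Q|+o(1).
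\]
The left-hand side tends to $f(j)|Q'|\ge f(j)|Q|$, and $\Lambda=7nL$. Hence $nL\limsup p_\eps\le(a+\Lambda|j|)|Q'\setminus Q|$. Let $Q'$ shrink to $Q$.
\end{proof}

\subsection{Proof of the upper bound}
Let $m_\eps\to\mu$ be as in Theorem~\ref{thm:main}(i), and let $\dive\nu=\mu$. We construct flows $J_\eps$ confined to $\overline U$ with $\DIVE J_\eps=m_\eps$, such that $\iota J_\eps\to\nu$ narrowly and $\limsup F_\eps(J_\eps,\overline U)\le\bF(\nu)$. Below, $C$ does not depend on $\delta$, $\eps$ or $R$.

\smallskip
\emph{Step 1 (Gluing).}
Fix $\delta\in(0,1)$, and let $u=\sum j_Q\one_Q$ be given by Lemma~\ref{lem:step}. Let $J_\eps^Q$ be the flows of Lemma~\ref{lem:penalty} for $(Q,j_Q)$, and put $J'_\eps:=\sum_QJ^Q_\eps$. By \eqref{eq:additive} and \eqref{eq:zero}, and since $F(0,\cdot)=0$ if $U=\R^d$,
\[
\limsup_{\eps\to0}F_\eps(J'_\eps,\overline U)\le\bF(\nu)+(1+a)\delta,\qquad\limsup_{\eps\to0}\|\DIVE J'_\eps-\mu\|_{\KR}\le\delta .
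\]
By (K1) we have $\iota J_\eps^Q(Q)\to j_Q|Q|$, and by (F2),
\begin{equation}\label{eq:cube-mass}
\limsup_{\eps\to0}\sM(J^Q_\eps)\le c^{-1}f(j_Q)|Q| .
\end{equation}
A $1$-Lipschitz function oscillates by at most $\delta$ on each $Q$. It follows that $\limsup\|\iota J'_\eps-u\|_{\BL}\le2c^{-1}\delta\,\bF(u)\le C\delta$.

\smallskip
\emph{Step 2 (Divergence correction).}
Proposition~\ref{prop:corr}(a) gives a flow $K^1_\eps$ with divergence $m_\eps-(\pi_\eps)_\#m_\eps$. By \eqref{eq:proj} and Definition~\ref{def:data},
\[
\sM_w(K^1_\eps)\to0,\qquad\|(\pi_\eps)_\#m_\eps-\mu\|_{\KR}\to0 .
\]
If $U$ is bounded, then $K^1_\eps$ is confined to $U$, and $(\pi_\eps)_\#m_\eps$ is supported at distance at least $r_\eps/2$ from $U^c$. So for small $\eps$, part (b) or (c) of the proposition gives a flow $K^2_\eps$ confined to $U$ with
\[
\DIVE K^2_\eps=(\pi_\eps)_\#m_\eps-\DIVE J'_\eps,\qquad\limsup_{\eps\to0}\sM_w(K^2_\eps)\le C\delta .
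\]
The flow $J^\delta_\eps:=J'_\eps+K_\eps^1+K_\eps^2$ has divergence $m_\eps$. By (F1) and $\sM\le\sM_w$,
\[
\limsup_{\eps\to0}F_\eps(J^\delta_\eps,\overline U)\le\bF(\nu)+C\delta,\qquad\limsup_{\eps\to0}\|\iota J^\delta_\eps-\nu\|_{\BL}\le C\delta .
\]
If $U=\R^d$, then $f(j)\le\Lambda|j|$, and \eqref{eq:cube-mass} and Lemma~\ref{lem:step} also give
\[
\limsup_{\eps\to0}\,\sup_{R>2}\bigl(\sM(J^\delta_\eps,B_R^c)-C|\nu|(B^c_{R-2})\bigr)\le C\delta .
\]

\smallskip
\emph{Step 3 (Diagonal sequence).}
Let $J_\eps:=J_\eps^{\delta(\eps)}$, where $\delta(\eps)\to0$ slowly enough. The energy bound holds. The measures $\iota J_\eps$ are bounded in total variation by (F2), are tight, and converge to $\nu$ in $\|\cdot\|_{\BL}$. Hence they converge narrowly. \qed

\section{The lower bound}\label{sec:lb}

\subsection{Short edges}
We write $J^{\ge\delta}$ for the restriction of a flow $J$ to the edges of length at least $\delta$.

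\begin{prop}\label{prop:lb}
Let $J_\eps$ be flows confined to $\overline U$ with $\sup_\eps\bigl(F_\eps(J_\eps,\overline U)+\|\DIVE J_\eps\|_1\bigr)<\infty$ and $\iota J_\eps\to\nu$ vaguely. Then
\[
\bF(\nu)\le\liminf_{\eps\to0}F_\eps(J_\eps,\overline U)+\Lambda\Theta,\qquad\text{where}\quad\Theta:=\sup_{\delta,R>0}\limsup_{\eps\to0}\sM(J_\eps^{\ge\delta},B_R).
\]
\end{prop}

\begin{proof}
The masses $\sM(J_\eps)$ are bounded, and $\dive\nu$ is a finite measure. Outside $\overline U$ we have $F_\eps(J_\eps,\cdot)=F_\eps(0,\cdot)$. Pass to a subsequence along which the lower limit is attained, $F_\eps(J_\eps,\cdot)\to\beta$ vaguely, and $\sM(J_\eps^{\ge1/k},\cdot)\to\zeta_k$ vaguely for every $k\in\N$. The measures $\zeta_k$ increase to a measure $\zeta$ with $\zeta(\R^d)\le\Theta$. Also $\beta(\overline U)\le\lim F_\eps(J_\eps,\overline U)$; for bounded $U$, this follows by applying \eqref{eq:zero} to $W\setminus\overline U$ for open Jordan sets $W$ decreasing to $\overline U$. By Proposition~\ref{prop:blowup}, it suffices to prove \eqref{eq:box} for $\kappa:=\beta+\Lambda\zeta$.

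Fix a box $A$ and a matrix $j$. Put $h:=\dist(\cdot,A^c)$ and $A_t:=\{h>t\}$, and note that
\[
\eta(t):=a|A\setminus A_{3t}|+c^{-1}\beta(A\setminus A_{3t})\to0\qquad\text{as }t\to0 .
\]

\smallskip
\emph{Step 1 (Cutting).}
Let $J^t_\eps$ be the restriction of $J_\eps$ to the edges with both endpoints in $A_t$. These edges lie in $A_t$ by convexity. Let $q_\eps(t)$ be the sum of $|J_\eps(e)|$ over the edges with exactly one endpoint in $A_t$. Then $\|\DIVE J_\eps^t\|_1\le\|\DIVE J_\eps\|_1+q_\eps(t)$, and
\[
\int_0^\infty q_\eps(t)\,dt=\sum_{e=\{x,y\}}|J_\eps(e)|\,|h(x)-h(y)|\le\sM(J_\eps).
\]
By Fatou's lemma, $\liminf_\eps q_\eps(t)<\infty$ for almost every $t>0$. Fix such a $t$. Pass to a further subsequence along which $q_\eps(t)$ is bounded and $\iota J^t_\eps\to\nu^t$ vaguely. By (K2), $\|\DIVE J^t_\eps-\dive\nu^t\|_{\KR}\to0$. Corollary~\ref{cor:adm} turns $J^t_\eps$ into a competitor for $\phi_\eps(j,A)$ at vanishing cost, so
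\begin{equation}\label{eq:lb1}
f(j)|A|\le\limsup_{\eps\to0}F_\eps(J^t_\eps,A)+\Lambda\|\dive(\nu^t-j\one_A)\|_{\KR}.
\end{equation}
We shall use that an edge which meets $A_{2t}$ and is not contained in $A_t$ has length at least $t$.

\smallskip
\emph{Step 2 (Energy estimate).}
We claim that
\begin{equation}\label{eq:lb2}
\limsup_{\eps\to0}F_\eps(J^t_\eps,A)\le\beta(A)+\eta(t).
\end{equation}
In case (F4a),
\[
F_\eps(J^t_\eps,A)\le F_\eps(J_\eps,\overline{A_t})+F_\eps(0,A\setminus A_{2t})+\sum_{|e|\ge t}f_e^\eps(0)\lambda_e(A),
\]
and the claim follows from \eqref{eq:zero} and \eqref{eq:zero-long}.

In case (F4b), the lengths of the edges meeting $A$ tend to zero uniformly. For small $\eps$ the flows $J^t_\eps$ and $J_\eps$ therefore agree on all edges meeting $B(A_{2t},\eps R_0)$. By (F1), $F_\eps(J^t_\eps,A_{2t})=F_\eps(J_\eps,A_{2t})$, whose upper limit is at most $\beta(A)$. On the rest of $A$, (F1) and (F4b) give for small $\eps$
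\begin{align*}
F_\eps(J^t_\eps,A\setminus A_{2t})&\le F_\eps(0,A\setminus A_{2t})+\sM_w(J_\eps,\overline{A_t}\setminus A_{3t})\\
&\le F_\eps(0,A\setminus A_{2t})+c^{-1}F_\eps(J_\eps,\overline{A_t}\setminus A_{3t}).
\end{align*}
The set $\overline{A_t}\setminus A_{3t}$ is compact, so the upper limit is at most $\eta(t)$.

\smallskip
\emph{Step 3 (Comparison of the limits).}
On $A_{2t}$ we have $|\iota J_\eps-\iota J^t_\eps|\le\sM(J_\eps^{\ge t},\cdot)$, and hence $|\nu-\nu^t|(A_{2t})\le\zeta(A)$. By (F2), both $|\nu|$ and $|\nu^t|$ are at most $c^{-1}\beta$, and $\nu^t$ is supported in $A$. Thus
\[
|\nu^t-\one_A\nu|(\R^d)\le\zeta(A)+2\eta(t).
\]
Insert this and \eqref{eq:lb2} into \eqref{eq:lb1}, use (K1), and let $t\to0$. The result is \eqref{eq:box}.
\end{proof}

\subsection{Long edges}
Let $\cE^k_\eps$ be the set of edges of $\cE_\eps$ that have length at least $1/k$ and are contained in $B_k$.

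\begin{prop}\label{prop:long}
Assume \emph{(F4a)} and fix $k$. Let $J_\eps$ be flows that are confined to $\overline U$ and vanish off $\cE^k_\eps$. Suppose that $\iota J_\eps\to\xi$ vaguely and $\sum_{e\in\cE^k_\eps}f_e^\eps(J_\eps(e))\to E<\infty$. Then
\[
\bF(\nu'+\xi)\le\bF(\nu')+E\qquad\text{for every finite measure $\nu'$ on $\overline U$.}
\]
\end{prop}

\begin{proof}
By (F2) and \eqref{eq:zero}, the masses $\sM(J_\eps)$ are bounded, and hence so are the sums $\sum_e|J_\eps(e)|\le k\,\sM(J_\eps)$. Fix $0<r<1/(4k)$. Below, $C$ does not depend on $r$, $\eps$ or $j$.

\smallskip
\emph{Step 1 (Bundles).}
Partition $B_k$ into finitely many sets of diameter at most $r$, and mark a point in each. A \emph{bundle} $b$ consists of the edges of $\cE^k_\eps$ between two given sets, oriented from the first to the second. Let $p_b$ and $q_b$ be the corresponding marked points. We need only consider bundles with $|p_b-q_b|\ge1/(2k)$. Along a subsequence,
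\[
\sum_{e\in b}J_\eps(e)\to v_b,\qquad\sum_{e\in b}|J_\eps(e)|\to s_b,\qquad\sum_{e\in b}f^\eps_e(J_\eps(e))\to E_b,
\]
where $\sum_bs_b\le C$ and $\sum_bE_b=E$.

Let $A_b$ be a box whose axis is the segment $[p_b,q_b]$ extended by $2r$ at both ends, and whose cross-section is a $(d-1)$-dimensional cube of side $4r$. The edges of $b$ lie in $A_b$, at distance at least $r$ from its boundary. Put $\mathsf n_b:=(q_b-p_b)/|q_b-p_b|$. The divergence of $X_b:=(4r)^{1-d}\mathsf n_b\one_{A_b}$ is the difference of the uniform probability measures on the two end faces. So for each $e=(x,y)\in b$ and each $\varphi\in C^1_c(\R^d)$,
\begin{equation}\label{eq:tube}
\begin{gathered}
\|\delta_x-\delta_y-\dive X_b\|_{\KR}\le Cr,\\
\Bigl|(y-x)\int\varphi\,d\lambda_e-\int\varphi X_b\,d\Lm^d\Bigr|\le Cr\|\varphi\|_{C^1}.
\end{gathered}
\end{equation}
Define $B_b:=(4r)^{1-d}v_b\otimes\mathsf n_b$ and $u_r:=\sum_bB_b\one_{A_b}$. The functions $u_r$ are bounded in $L^1$, and by \eqref{eq:tube} they converge vaguely to $\xi$ as $r\to0$. If $d=1$, the second estimate in \eqref{eq:tube} holds with $\|\varphi\|_\infty$, and the convergence is in total variation.

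\smallskip
\emph{Step 2 (A bundle bounds an increment of $f$).}
We claim that
\begin{equation}\label{eq:increment}
f(j+B_b)-f(j)\le\gamma_b:=\frac{E_b+Crs_b}{|A_b|}\qquad\text{for every }j .
\end{equation}
Let $Q_l\subset A_b$ be finitely many disjoint open cubes of diameter less than $1/k$. Let $J^l_\eps\in\Adm_\eps(Q_l)$ be optimal for $\phi_\eps(j,Q_l)$ up to $o(1)$. These flows use no edge of $b$. Let $J_\eps^b$ be the restriction of $J_\eps$ to $b$. Since the energy is edge-based and $f_e^\eps(0)\ge0$, adding $J^b_\eps$ to $\sum_lJ^l_\eps$ increases the energy by at most $E_b+o(1)$. By \eqref{eq:tube},
\[
\|\DIVE J^b_\eps-\dive(B_b\one_{A_b})\|_{\KR}\le Crs_b+o(1).
\]
Let $K_\eps$ be the flows that Corollary~\ref{cor:adm} associates with $J^b_\eps$. Then $\sum_lJ^l_\eps+J^b_\eps-K_\eps$ is a competitor for $\phi_\eps(j+B_b,A_b)$. In the limit we obtain
\[
f(j+B_b)|A_b|\le f(j)\sum_l|Q_l|+(a+\Lambda|j|)\Bigl|A_b\setminus\bigcup_lQ_l\Bigr|+E_b+Crs_b .
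\]
Letting the cubes exhaust $A_b$ proves \eqref{eq:increment}.

\smallskip
\emph{Step 3 (Conclusion).}
If $d=1$, repeated use of \eqref{eq:increment} gives $\bF(\nu'+\one_Uu_r)\le\bF(\nu')+E+Cr$, and \eqref{eq:F-lip} finishes the proof. If $d\ge2$, define
\[
g(B):=\sup_{j}\,\sup_{t>0}\frac{f(j+tB)-f(j)}{t}\in[0,\Lambda|B|].
\]
This function is positively $1$-homogeneous and subadditive, hence convex. As $B_b$ has rank at most one, Lemma~\ref{lem:convex} shows that its difference quotients are nondecreasing in $t$. For integer $t$ they are at most $\gamma_b$, by \eqref{eq:increment}. Thus $g(B_b)\le\gamma_b$, and $\int g(u_r)\,dx\le E+Cr$. Reshetnyak's lower semicontinuity theorem \cite[Theorem 2.38]{AFP00} gives
\[
\int g\Bigl(\frac{d\xi}{d|\xi|}\Bigr)\,d|\xi|\le E .
\]
Finally, $f(j+B)\le f(j)+g(B)$ and $f^\infty(j+B)\le f^\infty(j)+g(B)$ for all $j$ and $B$. Apply these inequalities to the absolutely continuous and the singular parts of $\nu'+\xi$.
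\end{proof}

\subsection{Proof of the lower bound}
Let $J_\eps$ be confined to $\overline U$, with $\DIVE J_\eps=m_\eps$ and $\iota J_\eps\to\nu$ vaguely. Then $\dive\nu=\mu$. Passing to a subsequence, we may assume that $F_\eps(J_\eps,\overline U)\to E_*<\infty$, and we must show that $\bF(\nu)\le E_*$. In case (F4b) this is Proposition~\ref{prop:lb}, because $\Theta=0$.

In case (F4a), let $J^k_\eps$ be the restriction of $J_\eps$ to $\cE^k_\eps$. Along a further subsequence, for every $k$,
\[
\sM(J^k_\eps)\to M_k,\qquad\iota J^k_\eps\to\xi_k,\qquad\sum_{e\in\cE^k_\eps}f_e^\eps(J_\eps(e))\to E_k .
\]
The numbers $M_k$ increase to a limit $M_\infty\le E_*/c$. Fix $k$ and consider $J'_\eps:=J_\eps-J^k_\eps$. Its divergence is bounded, since $\|\DIVE J^k_\eps\|_1\le2k\,\sM(J_\eps)$. By \eqref{eq:zero-long}, $F_\eps(J'_\eps,\overline U)\to E_*-E_k$.

To estimate $\Theta$ for the flows $J'_\eps$, fix $\delta,R>0$ and an integer $l>\max\{k,R,1/\delta\}$. An edge of length at least $\delta$ that meets $B_R$ either belongs to $\cE^l_\eps$ or has length at least $l-R$. In the latter case $\lambda_e(B_R)\le2R/(l-R)$. Hence
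\[
\limsup_{\eps\to0}\sM\bigl((J'_\eps)^{\ge\delta},B_R\bigr)\le M_l-M_k+\frac{2R}{l-R}\cdot\frac{E_*}{c}.
\]
Letting $l\to\infty$ gives $\Theta\le M_\infty-M_k$. Propositions~\ref{prop:long} and~\ref{prop:lb} now yield
\[
\bF(\nu)\le\bF(\nu-\xi_k)+E_k\le E_*+\Lambda(M_\infty-M_k).
\]
Let $k\to\infty$. Together with Proposition~\ref{prop:cell}, Lemma~\ref{lem:convex} and Section~\ref{sec:ub}, this proves Theorem~\ref{thm:main}(i). \qed

\section{Necessity and degenerate weights}\label{sec:nec}

\begin{lemma}\label{lem:dual}
Let $\tau_e\in[0,\infty]$ be weights on $\cE$, and let $x$ be a vertex with $T_\tau(x,z)\to\infty$ as $|z|\to\infty$. If $\DIVE J=v(\delta_x-\delta_y)$ with $|v|=1$, then $\sum_e\tau_e|J(e)|\ge T_\tau(x,y)$.
\end{lemma}

\begin{proof}
For $t>0$ the function $\varphi:=(t-T_\tau(x,\cdot))_+$ has finite support, and changes by at most $\tau_e$ along $e$. Summation by parts gives
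\[
\min\{t,T_\tau(x,y)\}=\sum_z\varphi(z)\,v\cdot\DIVE J(z)\le\sum_e\tau_e|J(e)| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Fix a vertex $x$ and a unit vector $v\in V$. If \eqref{G} fails, there are vertices $y_k$ with $T(x,y_k)\ge k^2(1+|y_k|)$. Put
\[
\eps_k:=\frac1{k(1+|y_k|)},\qquad m_{\eps_k}:=v(\delta_{\eps_kx}-\delta_{\eps_ky_k}).
\]
These sources converge admissibly to $0$, and their supports shrink to the origin. By Lemma~\ref{lem:dual}, every flow confined to $\overline U$ with divergence $m_{\eps_k}$ has energy at least $c\,\eps_kT(x,y_k)\ge ck$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
\emph{(b) implies (a).}
Fix a vertex $x$ and a unit vector $v$. Suppose that $T_\tau(x,y_k)/|y_k|\to0$ for some vertices with $|y_k|\to\infty$. Put $\eps_k:=1/|y_k|$, and assume that $\eps_ky_k$ converges to a unit vector $p$. The sources $v(\delta_{\eps_kx}-\delta_{\eps_ky_k})$ converge admissibly to $\mu:=v(\delta_0-\delta_p)$. Their minimal costs are at most $\eps_kT_\tau(x,y_k)\to0$. But (K1) shows that $|\nu|(\R^d)\ge\|\mu\|_{\KR}=1$ whenever $\dive\nu=\mu$, so $\inf\bF(\cdot|\mu)>0$. This contradiction proves the lower bound in (a).

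Now Lemma~\ref{lem:dual} applies, and the previous proof shows that \eqref{G} holds for $T_\tau$. This gives connectedness and the upper bound.

\smallskip
\emph{(a) implies (b).}
We move the vertices so that the weights dominate the edge lengths. The lower limit in (a) does not depend on $x$, so it is invariant. Choose an invariant $M\ge1$ such that $1/M$ is smaller than this limit. In analogy with McShane's extension formula \cite{McS34}, define $\Phi:\cX\to\R^d$ by
\[
\Phi_i(x):=\min_{y\in\cX}\bigl(y_i+M\,T_\tau(x,y)\bigr),\qquad i=1,\dots,d .
\]
The minimum exists, because the expression tends to $\infty$ with $|y|$. The displacement $\Phi(x)-x$ is stationary, and
\begin{equation}\label{eq:Phi-lip}
|\Phi(x)-\Phi(y)|\le M\sqrt d\;T_\tau(x,y).
\end{equation}
Let $\cY_k$ be the stationary set of vertices $y$ such that $|\Phi(y)-y|\le k$ and $T_\tau(y,x)\le k(1+|x-y|)$ for all $x$. By (a) it is nonempty for some $k$. Comparing $x$ with a nearest point of $\cY_k$, we obtain from \eqref{eq:Phi-lip} and Lemma~\ref{lem:gaps} that
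\begin{equation}\label{eq:Phi-sub}
|\Phi(x)-x|\le C\bigl(1+\dist(x,\cY_k)\bigr)=o(|x|).
\end{equation}

Place each vertex $x$ at the point $\Phi(x)$, with label $x-\Phi(x)$, and keep all edges and costs. The new graph is stationary, and its vertex set is locally finite by \eqref{eq:Phi-sub}. By \eqref{eq:Phi-lip}, the weights $w_e:=M\sqrt d\,\tau_e$ dominate the new edge lengths. Therefore (F1)--(F3) and (F4a) hold, with $c/(M\sqrt d)$ in place of $c$. Condition \eqref{G} follows from (a) and \eqref{eq:Phi-sub}.

At scale $\eps$, a vertex at the point $p$ has been moved by at most $\delta|p|+C_\delta\eps$, for every $\delta>0$. By (K4), the moved sources still converge admissibly to $\mu$. The minimal cost in (b) does not depend on the positions of the vertices. So Corollary~\ref{cor:min}, applied to the new graph, gives (b) and the stated properties of $f$.
\end{proof}

\appendix

\section{The Kantorovich--Rubinstein norm}

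Let $\mathcal T$ be the set of bounded $\varphi\in C^1(\R^d;V)$ with $|\nabla\varphi|\le1$. For a finite $V$-valued measure $m$ and a finite $V\otimes\R^d$-valued measure $\xi$, put
\[
\|m\|_{\KR}:=\sup_{\varphi\in\mathcal T}\int\varphi\cdot dm,\qquad\|\dive\xi\|_{\KR}:=\sup_{\varphi\in\mathcal T}\int\nabla\varphi:d\xi .
\]
A cutoff argument shows that the two expressions agree if $\dive\xi=m$. We use the following standard facts.

\begin{itemize}
\item[(K1)] We have $\|\dive\xi\|_{\KR}\le|\xi|(\R^d)$. If $\xi$ has compact support, then also $|\xi(\R^d)|\le\|\dive\xi\|_{\KR}$, as one sees by testing with linear maps truncated componentwise. The quantity $\|\dive\xi\|_{\KR}$ does not change if $\xi$ is pushed forward by a translation or a dilation.

\item[(K2)] Suppose that $\xi_k\to\xi$ vaguely, that the $\xi_k$ are supported in a common compact set, and that the $\dive\xi_k$ are measures of uniformly bounded total variation. Then $\|\dive(\xi_k-\xi)\|_{\KR}\to0$. Indeed, the measures $\dive(\xi_k-\xi)$ have total mass zero and converge narrowly to $0$. By the Arzel\`a--Ascoli theorem, the convergence is uniform over $1$-Lipschitz functions vanishing at the origin.

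\item[(K3)] If $m$ is scalar and has total mass zero, then $\|m\|_{\KR}$ is the minimum of $\int|x-y|\,d\gamma$ over all couplings $\gamma$ of $m^+$ and $m^-$ \cite[Theorems 1.3 and 1.14]{Vil03}.

\item[(K4)] Moving each part of a measure $m$ from $x$ to $\Psi(x)$ changes it by at most $\int|\Psi(x)-x|\,d|m|$ in $\|\cdot\|_{\KR}$.
\end{itemize}

\end{document}
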